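\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{{\bf Definition}}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\T}{\otimes}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\U}{\mathrm U}
\newcommand{\QB}{\mathcal{QB}}
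\newcommand{\Daf}{\Delta^{af}_+}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Generalized Weyl modules and wall crossing]
{Generalized Weyl modules, wall crossing and Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin and Makedonskyi described the generalized Weyl modules in terms of quantum alcove paths and deduced that the $t=0$ and $t=\infty$ specializations of the anti-dominant nonsymmetric Macdonald polynomials occur among their characters. We give a short proof of their theorems, uniform in the type of the Lie algebra. The upper bound for the characters comes from one growth estimate on a Schubert cell, and its sharpness from letting the weight go to infinity. No prior knowledge of the dimensions or characters of the classical Weyl modules is needed.
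\end{abstract}

\maketitle

\section*{Introduction}
Fix a simple Lie algebra $\fg=\fn_-\oplus\fh\oplus\fn_+$ with root system $\Delta=\Delta_+\sqcup\Delta_-$ and Weyl group $W$. Several degenerations of its nonsymmetric Macdonald polynomials $E_\la(x,q,t)$ \cite{Ch,M} are characters. For simply-laced $\fg$, the value at $t=0$ is a level one Demazure character \cite{S,I}. For any $\fg$ and anti-dominant $\la$, it is the character of the local Weyl module $W(w_0\la)$ of the current algebra \cite{CP,CI}. Feigin and Makedonskyi \cite{FM} included this module in a family indexed by $W$, whose opposite end gives the value at $t=\infty$.

Their modules are representations of $\fn^{af}=\fn_+\T1\oplus\fg\T t\bC[t]$. For $\al\in\Delta$ let $e_\al\in\fg$ be a Chevalley root vector. Put $e_{\widehat\al}=e_\al\T1$ if $\al\in\Delta_+$ and $e_{\widehat\al}=e_\al\T t$ if $\al\in\Delta_-$.
\medskip

\noindent{\bf Definition} (\cite{FM}).
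For anti-dominant $\la$ and $\sigma\in W$, the generalized Weyl module $W_{\sigma(\la)}$ is generated over $\fn^{af}$ by a vector $v$ subject to
\[
(\fh\T t\bC[t])v=0,\qquad
e_{\widehat{-\sigma\ga}}\,v=0,\qquad
e_{\widehat{\sigma\ga}}^{\,1-\bra\la,\ga^\vee\ket}v=0\qquad(\ga\in\Delta_+).
\]
It is graded by weight and by degree in $t$, with $v$ of weight $\sigma(\la)$ and degree zero. In characters these gradings are recorded by $x$ and $q$.
\medskip

Our aim is a new proof of the two main theorems of \cite{FM}.
\medskip

\noindent{\bf Theorem A.} The following hold for all anti-dominant $\la$ and all $\sigma\in W$.
\begin{itemize}
\item[(i)] $W_{\sigma(\la)}$ and $W_\la$ are isomorphic $\fh$-modules, and so have the same dimension.
\item[(ii)] $\ch W_{w_0\la}=w_0E_\la(x,q^{-1},\infty)$.
\item[(iii)] $\ch W_\la=E_\la(x,q,0)$.
\item[(iv)] If $\bra\la,\al_i^\vee\ket<0$, then $W_{\sigma(\la)}$ has a filtration whose successive quotients are modules $W_{\kappa(\la+\om_i)}$, $\kappa\in W$. The quotients are indexed by quantum alcove paths, and there are $\dim W(\om_i)$ of them.
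\end{itemize}

\noindent{\bf Theorem B.} For all anti-dominant $\la$ and all $\sigma\in W$, the character of $W_{\sigma(\la)}$ is the generating function $C_\sigma^{t_\la}$ of quantum alcove paths.
\medskip

The proof in \cite{FM} lowers the exponents in the defining relations one at a time and describes the successive kernels. It has two difficult steps. The upper bound for the kernels rests on an analysis of special orderings of affine coroots and on separate computations in types $A_2$, $C_2$ and $G_2$. The lower bound uses fusion products, the multiplicativity of the dimensions of the classical Weyl modules \cite{CL,FL,N}, and the theorem of Chari and Ion \cite{CI} for fundamental weights, which depends on Kirillov--Reshetikhin crystals \cite{LNSSS2}. The procedure was extended to other reduced decompositions in \cite{FKM}, again through the rank two modules. Global, geometric, quantum and categorical versions of the theory were developed in \cite{FMO,K,No,FKMO}.

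We keep the decomposition scheme of \cite{FM} and replace both steps. The defining relations make sense for any real weight, and they change only when the weight crosses the wall of an alcove. We place the weight at a rational point of the wall. A tensor power of the cyclic vector can then be compared with an extremal vector in a finite-dimensional representation. This one comparison gives the relations in the kernel, and it shows that the kernel is zero unless the quantum Bruhat graph has the corresponding edge. To see that the resulting bound is sharp, we observe that a loss at any wall would remain visible, in a fixed degree, for $\la=-N\rho$ and all large $N$. But as $N\to\infty$, the normalized character and the normalized Macdonald polynomial tend to the same infinite product.

Apart from textbook facts, we use only the definition of $E_\la$ by orthogonality and, as \cite{FM} does, the Orr--Shimozono formula \cite{OS}. No statement of \cite{FM} is assumed, and the dimension and character formulas for the classical Weyl modules become corollaries. Three of our lemmas adapt known ideas. Lemma \ref{limit} is a formal counterpart of the large degree asymptotics of Ruijsenaars and van Diejen \cite{R,vD}. Lemma \ref{edge} is a form of the description of the quantum Bruhat graph by affine covering relations; compare \cite{LNSSS1} and \cite[\S2.2]{FM}. Lemma \ref{growth} uses the extension of sections across Schubert divisors, the idea behind the presentation of Demazure modules due to Joseph and Polo \cite{J,P}.

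Section 1 contains the combinatorics and the limit of the Macdonald polynomials. In Section 2 we prove Theorems A and B, assuming one statement about finite root systems of rank two. That statement is proved in Section 3. We work over $\bC$. All the modules and maps in the theorems are defined over $\bQ$, so the results hold over any field of characteristic zero.

\section{Orr--Shimozono formula}

\subsection{Quantum Bruhat graph}
We write $\al_i,\om_i,s_i$ ($1\le i\le n$) for the simple roots, fundamental weights and simple reflections, $\ell$ for the length, $w_0$ for the longest element, and $\rho=\sum\om_i$. Let $X$ be the weight lattice, $X_\pm$ its dominant and anti-dominant cones, and $Q_+=\sum\bZ_{\ge0}\al_i$.

The quantum Bruhat graph (QBG) \cite{BFP} has vertex set $W$. For $\ga\in\Delta_+$ it has an edge $\sigma\to\sigma s_\ga$ when $\ell(\sigma s_\ga)-\ell(\sigma)$ equals $1$ (a Bruhat edge) or $1-\bra2\rho,\ga^\vee\ket$ (a quantum edge). An edge is quantum exactly when $\sigma\ga\in\Delta_-$. Since $\bra2\rho,\al_i^\vee\ket=2$, the edge $\sigma\to\sigma s_i$ is always present.

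Put $\ve(\al)=0$ for $\al\in\Delta_+$ and $\ve(\al)=1$ for $\al\in\Delta_-$. The positive real affine roots of $\fg$ form the set
\[
\Daf=\{\al+k\delta:\ \al\in\Delta,\ k\ge\ve(\al)\}.
\]
We set $e_{\al+k\delta}=e_\al\T t^k$ and $\widehat\al=\al+\ve(\al)\delta$, in agreement with the Introduction. Note that $\widehat{-\al}=\delta-\widehat\al$.

For $\nu\in X$ let $\re(\nu+k\delta)=\nu$ and $x^{\nu+k\delta}=x^\nu q^k$. Let $\al_0=\delta-\theta$, where $\theta$ is the highest root. The \emph{height} of $\eta=\sum_{i=0}^nn_i\al_i$, and of the monomial $x^\eta$, is $\hgt\eta=\sum n_i$. We shall compute in the ring $\bZ[[x^{\al_0},\dots,x^{\al_n}]]$, where inequalities are understood coefficientwise.

\subsection{Alcove paths}
The hyperplanes $\bra\,\cdot\,,\ga^\vee\ket=m$ ($\ga\in\Delta_+$, $m\in\bZ$) cut $X\T\bR$ into open alcoves. An alcove $A$ is determined by the integers $m_\ga(A)=\lfloor\bra p,\ga^\vee\ket\rfloor$, $p\in A$. We consider only dominant alcoves, for which all $m_\ga(A)\ge0$. For $\nu\in X_+$ let $A(\nu)$ be the translate of the fundamental alcove by $\nu$, so that $m_\ga(A(\nu))=\bra\nu,\ga^\vee\ket$.

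A \emph{step} $A\to A'$ with label $(\ga,m)$ is a pair of adjacent dominant alcoves with $m_\ga(A)=m$ and $m_\ga(A')=m-1$. Thus $m\ge1$. A \emph{descending gallery} is a sequence of steps
\[
\Gamma:\ A_0\to A_1\to\dots\to A_r .
\]
A gallery of minimal length crosses exactly the hyperplanes separating its ends, each of them once. So if $m_\ga(A)\ge m_\ga(B)$ for all $\ga$, then descending galleries from $A$ to $B$ exist, and they are precisely the minimal ones.

Let $(\ga_j,m_j)$ be the label of $A_{j-1}\to A_j$. For $\sigma\in W$ and a subset $J=\{j_1<\dots<j_s\}$ of $\{1,\dots,r\}$, put $\sigma_0=\sigma$ and $\sigma_k=\sigma_{k-1}s_{\ga_{j_k}}$. We call $J$ a \emph{quantum alcove path}, and write $J\in\QB(\sigma,\Gamma)$, if $\sigma_0\to\dots\to\sigma_s$ is a path in the QBG. We then set
\[
\dir J=\sigma_s,\qquad \wt J=\sum_{k=1}^s m_{j_k}\,\widehat{\sigma_{k-1}\ga_{j_k}} .
\]

\subsection{Generating function}
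\begin{definition}\label{Cdef}
Let $\la\in X_-$ and $\sigma\in W$, and let $\Gamma$ be a descending gallery from $A(-\la)$ to $A(0)$. Put
\[
C_\sigma^{t_\la}=x^{\sigma\la}\sum_{J\in\QB(\sigma,\Gamma)}x^{\wt J}.
\]
\end{definition}

Let us check that this is the function of \cite{OS,FM}. There one fixes a reduced decomposition $t_\la=\pi s_{i_1}\cdots s_{i_r}$ in $W\ltimes X$. This is the same as fixing a minimal gallery $A_j=s_{i_r}\cdots s_{i_{j+1}}A(0)$ from $A(-\la)$ to $A(0)$. The affine coroot $\be_j=s_{i_r}\cdots s_{i_{j+1}}\al_{i_j}^\vee$ defines its $j$-th wall, so $\be_j=-\ga_j^\vee+m_j\delta$ and $s_{\be_j}=t_{m_j\ga_j}s_{\ga_j}$. A path starts at $\sigma t_\la=t_{\sigma\la}\sigma$ and is multiplied on the right by $s_{\be_j}$ for each $j\in J$. Its monomial records the translation part of the endpoint and a factor $q^{m_j}$ for every quantum edge. Since $t_\nu\kappa s_{\be_j}=t_{\nu+m_j\kappa\ga_j}\kappa s_{\ga_j}$, this monomial is $x^{\sigma\la+\wt J}$.

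\begin{thm}[{\cite[Corollary 4.4 and Proposition 5.4]{OS}}]\label{OS}
Let $\la\in X_-$. The coefficients of $E_\la$ are regular at $t=0$ and $t=\infty$, and for every choice of $\Gamma$
\[
E_\la(x,q,0)=C_{\rm id}^{t_\la},\qquad w_0E_\la(x,q^{-1},\infty)=C_{w_0}^{t_\la}.
\]
\end{thm}

In \cite{OS} the second formula is written as a sum over paths in the reversed graph. The form above follows because left multiplication by $w_0$ reverses the edges of the QBG and preserves their kind.

\subsection{Large weights}
Recall the definition of $E_\la$ \cite[\S\S2.7, 5.1, 5.2]{M}. There is a partial order $\prec$ on $X$ such that $E_\la\in x^\la+\sum_{\nu\prec\la}\bQ(q,t)x^\nu$ and
\begin{equation}\label{orth}
\text{the coefficient of $x^\nu$ in }\
E_\la\prod_{b\in\Daf}\frac{1-x^b}{1-tx^b}\ \text{ is zero for all }\nu\prec\la .
\end{equation}
We need two properties of this order for $\la\in X_-$. If $\nu\prec\la$, then $\nu-\la\in Q_+\setminus\{0\}$. The converse holds when $\nu$ is also anti-dominant.

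The coefficient of each $x^\nu$ in the infinite product lies in $\bZ[t][[q]]$. The coefficients of $E_\la$ have a common denominator not divisible by $t$. Hence we may put $t=0$ in \eqref{orth}. The product then becomes $\Pi_+\Pi_-$, where
\[
\Pi_\pm=\prod_{b\in\Daf,\ \re b\in\Delta_\pm}(1-x^b).
\]

\begin{lem}\label{limit}
All monomials of $x^{N\rho}E_{-N\rho}(x,q,0)-\Pi_+^{-1}$ have height greater than $N/2$.
\end{lem}
\begin{proof}
Put $\la=-N\rho$ and write $x^{-\la}E_\la(x,q,0)\Pi_+=1+H$. By Theorem \ref{OS}, $H$ is a power series in $x^{\al_0},\dots,x^{\al_n}$. By the triangularity of $E_\la$, each of its monomials $x^\eta$ has $\re\eta\in Q_+\setminus\{0\}$.

Suppose $H\ne0$, and take a monomial $x^\eta$ of $H$ of least height. It occurs in $H\Pi_-$ and not in $\Pi_-$, so it occurs in $(1+H)\Pi_-$. By \eqref{orth}, the weight $\la+\re\eta$ is not anti-dominant. Hence $N<\bra\re\eta,\al_i^\vee\ket\le2\hgt\eta$ for some $i$. The series in the lemma is $H\Pi_+^{-1}$.
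\end{proof}

\section{Generalized Weyl modules}

\subsection{Definition and basic properties}
For $p\in X\T\bR$ and a real affine root $b$ we write $\bra p,b^\vee\ket=\bra p,(\re b)^\vee\ket$ and $s_bp=s_{\re b}\,p$. We call $p$ regular if none of these pairings is zero.

\begin{definition}
For $p\in X\T\bR$ let $M(p)$ be the $\fn^{af}$-module generated by a vector $v$ subject to $(\fh\T t\bC[t])v=0$ and
\begin{equation}\label{rel}
e_b^kv=0\quad\text{for all }b\in\Daf\text{ and all integers }k>\max(0,\bra p,b^\vee\ket).
\end{equation}
For $\sigma\in W$ and a dominant alcove $A$ put $M(\sigma,A)=M(\sigma p)$, where $p\in A$ is arbitrary.
\end{definition}

We grade these modules by $\sum_{i=0}^n\bZ_{\ge0}\al_i$, with $v$ in degree zero. The part of any bounded height is finite-dimensional. Let $\chi(\sigma,A)$ be the character of $M(\sigma,A)$ for this grading. For example, $\chi(\sigma,A(0))=1$. The modules with characteristics of \cite{FM,FKM} are of the form $M(\sigma,A)$.

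\begin{lem}\label{fewer}
It suffices to impose \eqref{rel} for the roots $b=\widehat\be$, $\be\in\Delta$. Consequently, for $\la\in X_-$,
\[
W_{\sigma(\la)}\simeq M(\sigma,A(-\la)),\qquad
\ch W_{\sigma(\la)}=x^{\sigma\la}\chi(\sigma,A(-\la)).
\]
\end{lem}
\begin{proof}
The elements $y_j=e_{\widehat\be+j\delta}$, $j\ge0$, commute. Identify $y_{j_1}\cdots y_{j_k}$ with the symmetrization of $z_1^{j_1}\cdots z_k^{j_k}$. The commutator with $\be^\vee\T t^j$ then becomes multiplication by $2(z_1^j+\dots+z_k^j)$. For $j>0$ this operation preserves the annihilator of $v$. The power sums generate the symmetric polynomials, so $y_0^kv=0$ implies $y_j^kv=0$ for all $j$.
\end{proof}

\begin{lem}\label{PBW}
{\rm(i)} If $p$ is regular, then $M(p)$ is zero in the degrees $k\delta$, $k>0$.

{\rm(ii)} All monomials of $\chi({\rm id},A(N\rho))-\Pi_+^{-1}$ have height greater than $N$.
\end{lem}
\begin{proof}
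For regular $p$, the algebra $\fn^{af}$ is the direct sum of two subalgebras. The first, $\fm_+$, is spanned by the $e_b$ with $\bra p,b^\vee\ket>0$. The second, $\fm_-$, is spanned by the other $e_b$ and by $\fh\T t\bC[t]$. So $M(p)$ is the quotient of $\U(\fn^{af})\T_{\U(\fm_-)}\bC v\simeq\U(\fm_+)$ by the relations \eqref{rel} with $e_b\in\fm_+$. This gives (i). If $p\in A(N\rho)$, then $\U(\fm_+)$ has character $\Pi_+^{-1}$, and these relations have $k>N$. This gives (ii).
\end{proof}

For $\nu\in X_+$, the classical Weyl module $W(\nu)$ is generated over $\fg[t]=\fg\T\bC[t]$ by a vector of weight $\nu$. The defining relations say that this vector is killed by $\fn_+[t]$, by $\fh\T t\bC[t]$, and by $e_{-\ga}^{\bra\nu,\ga^\vee\ket+1}$ for $\ga\in\Delta_+$.

\begin{lem}\label{classical}
The twist of $W(\nu)$ by the Chevalley involution is isomorphic to $W_{-\nu}$ as an $\fn^{af}$-module.
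\end{lem}
\begin{proof}
Let $\fb_-=\fh\oplus\fn_-$. Both modules are quotients of $\U(\fg[t])\T_{\U(\fb_-[t])}\bC v$, where $v$ has weight $-\nu$ and is killed by $\fn_-$ and $\fb_-\T t\bC[t]$. The two kernels are generated by the vectors $e_\ga^{\bra\nu,\ga^\vee\ket+1}v$, $\ga\in\Delta_+$, over $\fg[t]$ and over $\fn^{af}$ respectively. Over $\fn_+$ these vectors already generate a $\fg$-module, namely the maximal proper submodule $R$ of the lowest weight Verma module $\U(\fg)v$. So both kernels equal $\U(\fg\T t\bC[t])R$.
\end{proof}

\subsection{QBG and rank two subsystems}
Let $\Phi$ be a finite root system with a positive system $\Phi_+$, and let $\fu=\bigoplus_{b\in\Phi_+}\bC e_b$ be the positive part of the corresponding semisimple Lie algebra. For a regular real weight $p$ put
\[
L_\Phi(p)=|\{b\in\Phi_+:\ \bra p,b^\vee\ket>0\}|.
\]
This is the length of the Weyl group element $w$ for which $-w^{-1}p$ is dominant. We call $c\in\Phi_+$ a \emph{cover} of $p$ if $L_\Phi(s_cp)=L_\Phi(p)-1$. In that case $\bra p,c^\vee\ket>0$. The following statement is proved in Section \ref{finite}.

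\begin{prop}\label{key}
Let $p$ be a rational weight and let $a\in\Phi_+$. Assume that $m=\bra p,a^\vee\ket$ is a positive integer and that $\bra p,b^\vee\ket\notin\bZ$ for all other $b\in\Phi_+$. Let $v$ be a vector in a finite-dimensional nilpotent $\fu$-module such that $e_b^kv=0$ for all $b\in\Phi_+$ and $k>\max(0,\bra p,b^\vee\ket)$. Put $v'=e_a^mv$. Then
\begin{itemize}
\item[(i)] $e_b^kv'=0$ for all $b\in\Phi_+$ and $k>\max(0,\bra s_ap,b^\vee\ket)$;
\item[(ii)] $v'=0$ unless $a$ is a cover of $p$.
\end{itemize}
\end{prop}

We shall apply it to the following systems. Let $a\in\Daf$, and let $b$ be a real affine root with $\re b\ne\pm\re a$. The set $\Phi$ of real affine roots in $\bR a+\bR b$ will be called a \emph{plane through $a$}. Each such $b$ lies in exactly one plane through $a$. The map $\re$ is injective on $\bR a+\bR b$ and takes $\Phi$ to a closed symmetric subset of $\Delta$. Hence $\Phi$ is a finite root system of rank two, with positive system $\Phi_+=\Phi\cap\Daf$. Evaluation at $t=1$ shows that the $e_c$, $c\in\Phi_+$, span a copy of $\fu$ in $\fn^{af}$. A point $p\in X\T\bR$ gives a weight of $\Phi$ by restriction.

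\begin{lem}\label{edge}
Let $\sigma\in W$, $\ga\in\Delta_+$ and $a=\widehat{\sigma\ga}$, and let $\sigma^{-1}p$ be regular and dominant. If $a$ is a cover of $p$ in every plane through $a$, then $\sigma\to\sigma s_\ga$ is an edge of the QBG.
\end{lem}
\begin{proof}
Put $\al=\sigma\ga$. The reflection $s_a$ acts on affine roots by $s_ab=b-\bra\re b,\al^\vee\ket a$. Let $I=\{b\in\Daf:s_ab\notin\Daf\}$. We compute
\[
d=\sum_{b\in I}\sgn\bra p,b^\vee\ket
\]
in two ways.

A root $\be+k\delta$ lies in $I$ exactly when $\ve(\be)\le k<\ve(s_\al\be)+\ve(\al)\bra\be,\al^\vee\ket$. So $I$ has $\max(0,n_\be)$ elements with real part $\be$, where
\[
n_\be=\ve(s_\al\be)-\ve(\be)+\ve(\al)\bra\be,\al^\vee\ket .
\]
We have $n_{-\be}=-n_\be$, and $\bra p,\be^\vee\ket>0$ if and only if $\be\in\sigma\Delta_+$. Therefore
\[
d=\sum_{\be\in\sigma\Delta_+}n_\be=\ell(\sigma s_\ga)-\ell(\sigma)+\ve(\al)\bra2\rho,\ga^\vee\ket ,
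\]
and it is enough to show that $d=1$.

Since $n_\al=1$, the only element of $I$ with real part $\pm\al$ is $a$, and it contributes $1$ to $d$. The rest of $I$ is partitioned by the planes $\Phi$ through $a$. The set $s_a\Phi_+$ is obtained from $\Phi_+$ by changing the signs of the roots in $I\cap\Phi$. Hence
\[
\sum_{b\in I\cap\Phi}\sgn\bra p,b^\vee\ket=L_\Phi(p)-L_\Phi(s_ap)=1 .
\]
So each set $(I\cap\Phi)\setminus\{a\}$ contributes $0$, and $d=1$.
\end{proof}

\subsection{The decomposition procedure}
Let $A\to A'$ be a step with label $(\ga,m)$, let $\sigma\in W$, and put $\al=\sigma\ga$ and $a=\widehat\al$. By Lemma \ref{fewer} there is a surjection
\begin{equation}\label{surj}
M(\sigma,A)\twoheadrightarrow M(\sigma,A'),
\end{equation}
whose kernel is generated by $v'=e_a^mv$.

\begin{prop}\label{upper}
The vector $v'$ satisfies the defining relations of $M(\sigma s_\ga,A')$. It is zero unless $\sigma\to\sigma s_\ga$ is an edge of the QBG.
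\end{prop}
\begin{proof}
Choose a rational point $p_0$ in the relative interior of the common face of $A$ and $A'$, and put $p=\sigma p_0$. Then $\bra p,\al^\vee\ket=m$, and $\bra p,\be^\vee\ket\notin\bZ$ for all roots $\be\ne\pm\al$. Hence $M(\sigma,A)=M(p)$ and $M(\sigma s_\ga,A)=M(s_ap)$. By Lemma \ref{fewer}, the relations of $M(\sigma s_\ga,A')$ to be checked are
\begin{gather}
e_b^kv'=0\quad\text{for } b\in\Daf,\ \re b\ne\pm\al,\ k>\max(0,\bra s_ap,b^\vee\ket),\label{r2}\\
e_av'=0,\qquad e_{\delta-a}^mv'=0,\qquad(\fh\T t\bC[t])v'=0.\label{r1}
\end{gather}

A vector of $M(p)$ is zero if it is zero modulo the part of height greater than $N$ for every $N$. These quotients are finite-dimensional and nilpotent, so Proposition \ref{key} applies to $v$ in every plane through $a$. Its part (i) gives \eqref{r2}. Its part (ii), together with Lemma \ref{edge}, shows that $v'=0$ if there is no edge.

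The first relation in \eqref{r1} is a defining relation of $M(p)$. The second follows from Lemma \ref{PBW}(i), since its left side has degree $m\delta$. For the third, let $k>0$ and let $f$ be the multiple of $e_{k\delta-a}$ with $[e_a,f]=\al^\vee\T t^k$. Both $f$ and $\al^\vee\T t^k$ kill $v$, so
\[
0=fe_a^{m+1}v=-m(m+1)\,e_{a+k\delta}\,e_a^{m-1}v .
\]
Hence $(h\T t^k)v'=m\,\al(h)\,e_{a+k\delta}\,e_a^{m-1}v=0$ for all $h\in\fh$.
\end{proof}

\begin{thm}\label{exact}
If $\sigma\to\sigma s_\ga$ is not an edge of the QBG, then \eqref{surj} is an isomorphism. If it is an edge, there is an exact sequence
\[
0\to M(\sigma s_\ga,A')\to M(\sigma,A)\to M(\sigma,A')\to0,
\]
in which the first map raises degrees by $m\,\widehat{\sigma\ga}$.
\end{thm}
\begin{proof}
Proposition \ref{upper} gives everything except the injectivity of the first map. Define the defect
\[
D(\sigma,A,A')=\chi(\sigma,A')+x^{m\widehat{\sigma\ga}}\chi(\sigma s_\ga,A')-\chi(\sigma,A),
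\]
where the middle term is omitted if there is no edge. By Proposition \ref{upper} all defects are nonnegative, and we must show that they are zero. For any descending gallery $\Gamma:A_0\to\dots\to A_r$ and any $\kappa\in W$, induction on $r$ gives
\begin{multline}\label{tele}
\sum_{J\in\QB(\kappa,\Gamma)}x^{\wt J}\chi(\dir J,A_r)-\chi(\kappa,A_0)\\
=\sum_{j=1}^r\ \sum_{\substack{J\in\QB(\kappa,\Gamma)\\ J\subset\{1,\dots,j-1\}}}x^{\wt J}D(\dir J,A_{j-1},A_j).
\end{multline}

Now fix $\sigma=s_{i_1}\cdots s_{i_k}$ and the step $A\to A'$. Choose $N_0\ge\max_\be m_\be(A)$. For $N\ge N_0+k$ let $\Gamma_N$ be a descending gallery which passes in turn through
\[
A(N\rho),\ \ A((N_0+k)\rho),\ A((N_0+k-1)\rho),\ \dots,\ A(N_0\rho),\ \ A,\ A',\ \ A(0).
\]
We take the part after $A((N_0+k)\rho)$ to be independent of $N$.

Each of the $k$ segments between $A((N_0+k)\rho)$ and $A(N_0\rho)$ crosses one wall orthogonal to each simple root. Let $J$ consist of the step with root $\al_{i_1}$ in the first segment, the step with root $\al_{i_2}$ in the second, and so on. Edges given by simple roots always exist, so $J\in\QB({\rm id},\Gamma_N)$. Moreover $\dir J=\sigma$, and $\eta=\wt J$ does not depend on $N$.

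Apply \eqref{tele} to $\Gamma_N$ and $\kappa={\rm id}$. Use Theorem \ref{OS} on the left and keep a single term on the right. This gives
\[
x^{N\rho}E_{-N\rho}(x,q,0)-\chi({\rm id},A(N\rho))\ \ge\ x^\eta D(\sigma,A,A')\ \ge\ 0 .
\]
By Lemmas \ref{limit} and \ref{PBW}(ii), all monomials on the left have height greater than $N/2$. As $N$ is arbitrarily large, $D(\sigma,A,A')=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply \eqref{tele} to $\kappa=\sigma$ and any descending gallery from $A(-\la)$ to $A(0)$. The right side is zero by Theorem \ref{exact}. By Definition \ref{Cdef} and Lemma \ref{fewer}, the left side is $x^{-\sigma\la}(C_\sigma^{t_\la}-\ch W_{\sigma(\la)})$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Parts (ii) and (iii) follow from Theorems B and \ref{OS}. Theorem B also shows that the modules are finite-dimensional.

For (i) it suffices to show that $W_{\sigma(\la)}$ and $W_{\sigma s_i(\la)}$ have the same character at $q=1$. Put $m=-\bra\la,\al_i^\vee\ket$. If $m=0$, both modules are $M(-\sigma\la)$, generated in weight $\sigma\la$. If $m>0$, there is a step $A(-\la)\to A'$ with label $(\al_i,m)$, because $\bra\,\cdot\,,\al_i^\vee\ket=0$ is a wall of $A(0)$. The edge $\sigma\to\sigma s_i$ exists, and $\sigma\la+m\sigma\al_i=\sigma s_i\la$. So Theorem \ref{exact} gives
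\[
\ch W_{\sigma(\la)}\big|_{q=1}=\bigl(x^{\sigma\la}\chi(\sigma,A')+x^{\sigma s_i\la}\chi(\sigma s_i,A')\bigr)\big|_{q=1}.
\]
The right side does not change when $\sigma$ is replaced by $\sigma s_i$.

For (iv), take a descending gallery $\Gamma$ from $A(\om_i)$ to $A(0)$. Its translate $\Gamma'$ by the dominant weight $-\la-\om_i$ descends from $A(-\la)$ to $A(-\la-\om_i)$. Applying Theorem \ref{exact} at each step of $\Gamma'$, we obtain a filtration of $W_{\sigma(\la)}$ with successive quotients
\[
M(\dir J,A(-\la-\om_i))\simeq W_{(\dir J)(\la+\om_i)},\qquad J\in\QB(\sigma,\Gamma').
\]
Translation does not change the roots $\ga_j$, so $\QB(\sigma,\Gamma')=\QB(\sigma,\Gamma)$. By Theorem B, part (i) and Lemma \ref{classical}, the size of this set is
\[
\dim W_{\sigma(-\om_i)}=\dim W_{-\om_i}=\dim W(\om_i).\qedhere
\]
\end{proof}

\begin{rem}
By Lemma \ref{classical}, parts (i) and (iv) give the formula
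\[
\dim W(\nu)=\prod_i(\dim W(\om_i))^{\bra\nu,\al_i^\vee\ket}
\]
of \cite{CL,FL,N}, and part (iii) is the character formula of \cite{CI} for $\fg[t]$. Neither result was used above.
\end{rem}

\section{The rank two case}\label{finite}
It remains to prove Proposition \ref{key}. We need it only in rank two, but the argument is the same in every rank.

Let $G$ be the simply connected semisimple group with root system $\Phi$. Let $U_b=\exp(\bC e_b)$, $b\in\Phi$, be its root subgroups, with $[e_b,e_{-b}]=b^\vee$, and let $U=\exp\fu$. A finite-dimensional nilpotent $\fu$-module is an algebraic $U$-module. For a vector $y$ in such a module, let $\deg_by$ be the degree in $z$ of $\exp(ze_b)y$. This is the largest $k$ with $e_b^ky\ne0$. We fix Hermitian norms on all modules and use the induced norms on tensor powers.

\subsection{Growth on a Schubert cell}
Let $\mu$ be a regular integral weight. Let $V$ be the irreducible $G$-module with an extremal vector $u$ of weight $-\mu$. Then
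\begin{equation}\label{degu}
\deg_bu=\max(0,\bra\mu,b^\vee\ket).
\end{equation}
If $\bra\mu,c^\vee\ket>0$, then $u_c=e_c^{\bra\mu,c^\vee\ket}u$ is an extremal vector of weight $-s_c\mu$.

\begin{lem}\label{growth}
Let $y$ be a vector in a finite-dimensional algebraic $U$-module $Y$. Assume that $e_by=0$ for all $b\in\Phi_+$ with $\bra\mu,b^\vee\ket<0$, and that $\deg_cy\le\bra\mu,c^\vee\ket$ for all covers $c$ of $\mu$. Then there is a constant $K$ such that
\[
\|gy\|\le K\|gu\|\quad\text{for all }g\in U .
\]
\end{lem}
\begin{proof}
We use the standard properties of the Bruhat decomposition \cite[Chapter 8]{Sp}. The orbit $G[u]\subset\mathbb P(V)$ is the flag variety, and $U[u]$ is a Schubert cell of dimension $L_\Phi(\mu)$. Its closure $Z$ is the union of $U[u]$, the cells $U[u_c]$ for the covers $c$ of $\mu$, and cells of codimension at least two.

The stabilizer of $[u]$ in $U$ is generated by the $U_b$ with $b\in\Phi_+$ and $\bra\mu,b^\vee\ket<0$. It fixes both $u$ and $y$. So for $\varphi\in Y^*$ the rule
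\[
F(gu)=\varphi(gy),\qquad g\in U,
\]
defines a linear form on each line $[gu]$. These forms make up a regular section $F$ of $\mathcal O(1)$ over $U[u]$.

We claim that $F$ is regular near $U[u_c]$ for every cover $c$. Put $k=\bra\mu,c^\vee\ket$. The product, in any order, of the $U_b$ with $b\in\Phi$ and $\bra s_c\mu,b^\vee\ket>0$ is mapped by $g\mapsto g[u_c]$ isomorphically onto an open subset of the flag variety. One of the factors is $U_{-c}$. Let $U'$ be the product of the factors with $b\in\Phi_+$. Then $U'[u_c]=U[u_c]$ and $\dim U'=\dim Z-1$. It follows that
\[
U'\times\bC\to\mathbb P(V),\qquad(g,z)\mapsto g\exp(ze_{-c})[u_c],
\]
is a locally closed embedding, whose image has dimension $\dim Z$ and contains $U[u_c]$. In the $(k+1)$-dimensional representation of $SL_2$ we have
\[
\exp(ze_{-c})u_c=k!\,z^k\exp(z^{-1}e_c)u\qquad(z\ne0).
\]
Hence the image lies in $Z$, and so it is open in $Z$. On this chart
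\[
F\bigl(g\exp(ze_{-c})u_c\bigr)=k!\,z^k\,\varphi\bigl(g\exp(z^{-1}e_c)y\bigr).
\]
The right side is a polynomial in $(g,z)$, since $\deg_cy\le k$. This proves the claim.

Thus $F$ is regular outside a closed subset of $Z$ of codimension at least two. Its pullback to the normalization of $Z$ is therefore regular everywhere. The normalization is compact, so the pointwise norm $|\varphi(gy)|/\|gu\|$ of $F$ is bounded. To finish, let $\varphi$ run through a basis of $Y^*$.
\end{proof}

\subsection{Rational weights}
\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $v'\ne0$, so that $\deg_av=m$.

(i) Choose $N\ge1$ such that $\mu=Np$ is integral. Since $\deg_b(v^{\T N})=N\deg_bv$, Lemma \ref{growth} applies to $y=v^{\T N}$ and gives
\begin{equation}\label{est}
\|gv\|^N\le K\|gu\|\qquad(g\in U).
\end{equation}
Replace $g$ by $g\exp(ze_a)$, divide by $|z|^{Nm}$ and let $z\to\infty$. We obtain $\|gv'\|^N\le K'\|gu_a\|$ for all $g\in U$. Now take $g=\exp(ze_b)$ and compare the growth of the two sides as $z\to\infty$. By \eqref{degu}, applied to $u_a$,
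\[
N\deg_bv'\le\deg_bu_a=N\max(0,\bra s_ap,b^\vee\ket).
\]

(ii) Suppose that $a$ is not a cover of $p$. For every cover $c$, the number $\bra p,c^\vee\ket$ is then positive and not an integer, so $\deg_cv<\bra p,c^\vee\ket$. Choose a rational $\tau$ with $0<\tau<1$ such that $\deg_cv\le\bra\tau p,c^\vee\ket$ for all covers $c$. Choose $N$ such that $\mu=N\tau p$ is integral. The weights $\mu$ and $p$ have the same covers, so Lemma \ref{growth} gives \eqref{est} for this $\mu$ as well. Taking $g=\exp(ze_a)$ and $z\to\infty$, we get $Nm\le N\tau m$, a contradiction.
\end{proof}

\end{document}
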